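\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sub}[1]{\underline{#1}}
\newcommand{\simplex}{\triangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\overline{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[2]{\langle #1,#2\rangle}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\relint}{relint}

\title{Prodsimplicial-Neighborly Polytopes below the Projection Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

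\begin{document}

\begin{abstract}
Matschke, Pfeifle and Pilaud realized the $k$-skeleton of a product of $r$ simplices by a polytope of dimension $2k+r+1$. For large simplices, they showed that no smaller dimension can be reached by projecting a realization of the product.

We prove that for graphs ($k=1$) the restriction to projections is essential. The graph of every product of $r$ simplices is the graph of a polytope of dimension $O(r^{1/3})$. If one simplex is much larger than the others, the dimension can be bounded independently of~$r$. We also give an infinite family of products for which the smallest dimension is exactly~$4$, although projections need at least~$5$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions}

Given positive integers $\sub n=(n_1,\dots,n_r)$, write $\simplex_{\sub n}$ for the product of simplices of dimensions $n_1,\dots,n_r$. Its graph is the Hamming graph
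\[
G_{\sub n}\ :=\ K_{n_1+1}\times\dots\times K_{n_r+1},
\]
where $\times$ is the Cartesian product. We take $\prod_i\{0,\dots,n_i\}$ as its vertex set. A \defn{line in direction~$j$} is a clique obtained by fixing all coordinates except the $j$th.

\begin{definition}[\cite{MPP}]
A polytope is \defn{$(k,\sub n)$-prodsimplicial-neighborly}, or \defn{$(k,\sub n)$-PSN}, if it has the same $k$-skeleton as $\simplex_{\sub n}$ up to combinatorial equivalence. It is \defn{$(k,\sub n)$-PPSN} if moreover it is a projection of some realization of the combinatorial type of $\simplex_{\sub n}$. The least dimensions of such polytopes are $\delta(k,\sub n)$ and $\delta_{pr}(k,\sub n)$, respectively.
\end{definition}

Thus $\delta(1,\sub n)$ is the least dimension of a polytope with graph $G_{\sub n}$. Our point of departure is the following result.

\begin{theorem}[Matschke, Pfeifle \& Pilaud~\cite{MPP}]\label{theo:MPP}
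Suppose that exactly $s$ entries of $\sub n$ equal~$1$.
\begin{enumerate}
\item For all $k\ge0$, we have $\delta(k,\sub n)\le\delta_{pr}(k,\sub n)\le 2k+r+1$.
\item If $0\le k\le\sum_{n_i\ge2}\lfloor\frac{n_i-2}{2}\rfloor+\max\{0,\lfloor\frac{s-1}{2}\rfloor\}$, then $\delta_{pr}(k,\sub n)\ge 2k+r-s+1$.
\end{enumerate}
\end{theorem}

For $s=0$ the two bounds agree, and this is the main theorem of~\cite{MPP}. In particular,
\begin{equation}\label{eq:r+3}
\delta_{pr}(1,\sub n)\ =\ r+3\qquad\text{if all $n_i\ge2$ and some $n_i\ge4$.}
\end{equation}
The lower bound rests on Sanyal's topological obstruction~\cite{San}, and R\"orig and Sanyal~\cite{RS} found it independently for equal simplices. It says nothing about polytopes that are not projections. For $k=0$ these are trivially better, since a polygon will do. The first substantial case is $k=1$.

\subsection{Outline and main results}

We construct polytopes with graph $G_{\sub n}$ far below the bound~\eqref{eq:r+3}. The statements below carry the numbers under which they are proved.

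\bigskip
\paragraph{\bf Constructions.}
Our main result makes no assumption on the sizes of the simplices.

\medskip\noindent\textbf{Theorem \ref{theo:main}.} {\it For every $\sub n=(n_1,\dots,n_r)$,
\[
\delta(1,\sub n)\ \le\ 250\,r^{1/3}.
\]}

Hence the main theorem of~\cite{MPP} does not extend from $\delta_{pr}$ to $\delta$, not even up to a constant factor. One dominant simplex removes the dependence on $r$ altogether.

\medskip\noindent\textbf{Theorem \ref{theo:large}.} {\it If all $n_i\ge2$ and $n_r\ge\prod_{i<r}(n_i+1)^9$, then $\delta(1,\sub n)\le38$.}

\medskip
So requiring all simplices to be large does not force $\delta(1,\sub n)$ to grow with~$r$. Finally, $\delta$ and $\delta_{pr}$ differ already for six factors, where we obtain an exact value.

\medskip\noindent\textbf{Theorem \ref{theo:four}.} {\it If $\sub n=(n_1,n_2,1,1,1,1)$ with $n_1,n_2\ge2$, then $\delta(1,\sub n)=4<\delta_{pr}(1,\sub n)$.}

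\bigskip
\paragraph{\bf Method.}
In a PPSN polytope, every $4$-cycle that is a product of two edges is planar. We give up this property. Section~\ref{sec:cones} shows that it is enough to see the right graph from a \emph{cone} of linear functions, since a few additional factors turn such a cone into a linear space. Section~\ref{sec:cubes} finds suitable cones by placing the vertices of $G_{\sub n}$ on a deformed cube whose deformation is cyclic rather than triangular. Section~\ref{sec:constructions} combines the two tools. For the main theorem, we arrange $q^3$ factors in $q$ rings of $q$ blocks of length~$q$, and spend $O(1)$ dimensions per ring, per block number, and per position in a block.

\begin{remark}
The bound $2k+r+1$ is the one recorded in Bayer's survey~\cite{Bay}, and we know of no earlier example with $\delta(1,\sub n)<\delta_{pr}(1,\sub n)$. Several of our ingredients have precedents. Lemma~\ref{lem:product} is a form of the deformed product of Amenta and Ziegler~\cite{AZ}, close to the product of a polytope with a regular subdivision due to Pfeifle, Pilaud and Santos~\cite{PPS}. Lemma~\ref{lem:equation} uses the exact penalty idea from optimization. The iterated sawtooth of Section~\ref{sec:cubes} is the mechanism behind the cubes with large shadows of Murty~\cite{Mur} and Goldfarb~\cite{Gol}; see also~\cite{JZ,SZ}. Besides Theorem~\ref{theo:MPP}, we use the Upper Bound Theorem~\cite{McM} and the theorem of Joswig and Ziegler~\cite{JZ} that $\delta(1,(1,\dots,1))\le4$.
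\end{remark}

\begin{remark}
We do not determine $\delta(1,\sub n)$ in general. It remains open whether it is bounded by an absolute constant, already for $\sub n=(2,\dots,2)$. Our results concern $k=1$ only, and the constants $250$ and $38$ are not optimized.
\end{remark}

\section{Cones of functions}\label{sec:cones}

\subsection{Realizing a graph by a cone}

Let $G$ be a finite connected graph with vertex set~$V$. For $f\in\R^V$, let $\Min(f)\subset V$ be the set on which $f$ is minimal. We say that $f$ \defn{exposes} $\Min(f)$, and that $f$ is \defn{admissible} if $\Min(f)$ induces a connected subgraph of~$G$.

\begin{definition}
A convex cone $C\subset\R^V$ \defn{realizes} $G$ if all its members are admissible, and every vertex and every edge of $G$ is exposed by a member of~$C$.
\end{definition}

\begin{lemma}\label{lem:basic}
Suppose that $C$ realizes $G$.
\begin{enumerate}
\item If $C$ is a linear space, then $G$ is the graph of a polytope of dimension at most $\dim C$.
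\item Every vertex and every edge of $G$ is exposed by a member of $\relint C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Regard each $v\in V$ as a point of the dual space $C^*$, by evaluation. The nonempty faces of the convex hull of these points correspond to the sets $\Min(f)$ with $f\in C$. Hence the points are distinct vertices, and all edges of $G$ are edges of the hull. There are no other edges, because a connected set of two vertices is an edge of~$G$.

(2) If $f\in C$ and $f'\in\relint C$, then $f+\eps f'\in\relint C$ for all $\eps>0$. This settles the case of a vertex. If $f$ exposes an edge, take two members of $\relint C$ exposing its two ends. Some convex combination $f'$ of them has the same value at both ends, and $f+\eps f'$ exposes the edge for small~$\eps$.
\end{proof}

\subsection{Removing constraints with additional factors}

Let $W$ be a finite set. We regard functions on $V$ also as functions on $V\times W$.

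\begin{lemma}\label{lem:product}
Let $F\subset\R^W$ be a linear space containing the constant function $\one$, and let $\phi:F\to\R^V$ be linear. There is a linear map $g\mapsto\tilde g$ from $F$ to $\R^{V\times W}$ such that
\[
\Min(f+\tilde g)\ =\ \Min\big(f+\phi(g-\min g)\big)\times\Min(g)\qquad\text{for all } f\in\R^V,\ g\in F.
\]
\end{lemma}

\begin{proof}
Fix $\Lambda>\max\phi(\one)$ and put $\tilde g(v,w):=\phi(g)(v)+g(w)\big(\Lambda-\phi(\one)(v)\big)$. Adding a constant to $g$ adds a constant to $\tilde g$, so we may assume $\min g=0$. The second summand is then nonnegative, and it vanishes exactly when $w\in\Min(g)$.
\end{proof}

One complete graph can replace the inequalities that define a cone.

\begin{lemma}\label{lem:inequalities}
Let $A\subset\R^d$ be a pointed polyhedral cone of dimension $d\ge1$ with $m$ facets, let $\Phi:\R^d\to\R^V$ be linear, and let $C$ be a convex cone such that $C+\Phi(A)$ realizes~$G$. If $M\ge3m$, then $C+L$ realizes $G\times K_M$ for some linear space $L$ with $\dim L\le3d+8$.
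\end{lemma}

\begin{proof}
Using suitably scaled facet inequalities as coordinates, identify $\R^d$ with a subspace $\mathcal U\subset\R^m$ such that $\one\in\mathcal U$ and $A=\mathcal U\cap\R^m_{\ge0}$. Split the vertex set $W$ of $K_M$ into three copies $W_1,W_2,W_3$ of $[m]$ and a copy $W_4$ of $[M-3m]$. Let $F$ consist of the functions whose restrictions to the four parts are
\[
g\ =\ (u_1+\pi,\ u_2+\pi,\ u_3-2\pi,\ \pi'),
\]
where $u_i\in\mathcal U$ and $\pi,\pi'$ are polynomials of degree at most~$4$. The constant term of $\pi$ can be absorbed into the~$u_i$, so $\dim F\le3d+9$. Let $\Sigma(g)=u_1+u_2+u_3$ be the sum of the first three restrictions. Note that $g\ge0$ implies $\Sigma(g)\in A$.

Apply Lemma~\ref{lem:product} with $\phi=\Phi\circ\Sigma$. Fix $w_0\in W$ and put $L:=\{\tilde g\mid g\in F,\ g(w_0)=0\}$. Then $\dim L\le3d+8$, and all members of $C+L$ are admissible.

Let $X'\subset W$ have one or two elements. There is a nonnegative $g_0\in F$ with zero set exactly~$X'$. Indeed, if $X'$ lies in one part, use the polynomial $\prod_{a\in X'}(t-a)^2$ there and add large constants on the other parts. Otherwise take $\pi=0$, let each $u_i$ be $\one$ or a relative interior point of the appropriate facet of~$A$, and let $\pi'$ be $1$ or $(t-a)^2$.

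Now let $X$ be a vertex or an edge of~$G$. By Lemma~\ref{lem:basic}(2), it is exposed by some $f+\Phi(u)$ with $f\in C$ and $u\in\relint A$. One of $W_1,W_2,W_3$ misses~$X'$. For small $\eps>0$, add the positive vector $u-\eps\Sigma(g_0)$ to $\eps g_0$ on this part. The resulting $g\in F$ is nonnegative, has zero set~$X'$, and satisfies $\Sigma(g)=u$. So $f+\tilde g$ exposes $X\times X'$, and this remains true after subtracting the constant $g(w_0)$ from~$g$.
\end{proof}

One complete graph can also replace a linear equation.

\begin{lemma}\label{lem:equation}
Let $A\subset\R^d$ be a polyhedral cone, and let $\xi$ be a linear form that takes both signs on~$A$. If a linear image of $A\cap\ker\xi$ realizes $G$, and $M\ge2$, then a linear image of $A\times\R^3$ realizes $G\times K_M$.
\end{lemma}

\begin{proof}
Let $C=\Phi(A\cap\ker\xi)$ realize $G$. We may assume that $\Phi$ maps all of $\R^d$ into the linear span of~$C$. There is an $f_0\in\relint C$ such that
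\begin{equation}\label{eq:penalty}
\Phi(\mu)+\tau f_0\in C\qquad\text{whenever $\mu\in A$ and $\tau\ge|\xi(\mu)|$.}
\end{equation}
Indeed, these pairs $(\mu,\tau)$ form a finitely generated cone. The generators with $\tau=0$ satisfy~\eqref{eq:penalty} for every~$f_0$, and the others do once $f_0$ is a large multiple of a point of $\relint C$.

Let $F$ be the space of polynomial functions of degree at most $4$ on $W=[M]$. Apply Lemma~\ref{lem:product} with $\phi(g):=(g(1)+g(2))f_0$, and put
\[
C'\ :=\ \{\Phi(\mu)+\tilde g\mid \mu\in A,\ g\in F,\ g(1)=0,\ g(2)=\xi(\mu)\}.
\]
This is a linear image of $A\times\R^3$. Its members are admissible by~\eqref{eq:penalty}, because $g(1)+g(2)-2\min g\ge|\xi(\mu)|$.

Let $f\in\relint C$ expose a vertex or an edge~$X$. Let $X'\subset W$ have one or two elements, and put $g_0:=\prod_{a\in X'}(t-a)^2$. Choose $\mu_0\in A$ with $\xi(\mu_0)=g_0(2)-g_0(1)$. For small $\eps>0$ we have $f-\eps(\Phi(\mu_0)+\phi(g_0))=\Phi(\mu_1)$ for some $\mu_1\in A\cap\ker\xi$. The member of $C'$ given by $\mu=\mu_1+\eps\mu_0$ and $g=\eps(g_0-g_0(1))$ exposes $X\times X'$.
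\end{proof}

\begin{proposition}\label{prop:closing}
For $i\in[a]$, let $A_i\subset\R^{d_i}$ be a pointed polyhedral cone of dimension $d_i\ge1$ with $m_i$ facets. Let $\mathcal U$ be a linear subspace of codimension $b$ that meets the interior of $A=A_1\times\dots\times A_a$, and suppose that a linear image of $A\cap\mathcal U$ realizes~$G$. If $M_i\ge3m_i$ for $i\le a$ and $M_i\ge2$ for $i>a$, then $G\times K_{M_1}\times\dots\times K_{M_{a+b}}$ is the graph of a polytope of dimension at most
\[
3b+\sum_{i=1}^a(3d_i+8).
\]
\end{proposition}

\begin{proof}
Define $\mathcal U$ by $b$ independent linear forms. Since $\mathcal U$ meets the interior of $A$, each of them takes both signs on the part of $A$ where the others vanish. We can thus remove them one at a time by Lemma~\ref{lem:equation}. The resulting cone is the sum of a linear space of dimension at most $3b$ and of linear images of $A_1,\dots,A_a$. Replace these images one at a time by Lemma~\ref{lem:inequalities}, and apply Lemma~\ref{lem:basic}(1).
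\end{proof}

\section{Cyclically deformed cubes}\label{sec:cubes}

\subsection{Deformed cubes}

Let $E$ be a finite set. For $p\in\R^E$ write $p_e^+:=\max(p_e,0)$ and $p_e^-:=\min(p_e,0)$. Given vectors $T_e^+,T_e^-\in\R^E$ for $e\in E$, define
\[
T(p):=\sum_{e\in E}\big(p_e^+T_e^++p_e^-T_e^-\big),\qquad
Q:=\{x\in\R^E\mid T_e^+\cdot x\le x_e\le1+T_e^-\cdot x\ \text{ for all } e\}.
\]
We always take the $T_e^\pm$ small. Then $Q$ is a combinatorial cube close to $[0,1]^E$. Its vertices are indexed by $\{0,1\}^E$ and depend continuously on the~$T_e^\pm$. Moreover, $T$ has Lipschitz constant at most~$\frac12$. So for every \defn{cost} $c\in\R^E$ there is a unique $p$ with $p=c+T(p)$, and $\|p\|\le2\|c\|$. We call $p$ the \defn{solution} for~$c$.

\begin{lemma}\label{lem:cube}
The minimum of $c\cdot x$ on $Q$ is $\sum_ep_e^-$. It is attained exactly on the face where the lower inequality is tight for all $e$ with $p_e>0$, and the upper one for all $e$ with $p_e<0$.
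\end{lemma}

\begin{proof}
We have $c\cdot x=\sum_e p_e^+(x_e-T_e^+\cdot x)+\sum_ep_e^-(x_e-T_e^-\cdot x)$.
\end{proof}

\subsection{Rings}

A \defn{ring} is a tuple $(n_1,\dots,n_N)$ with $N\ge2$ and all $n_l\ge2$, together with a partition of $[N]$ into intervals, called \defn{blocks}. Indices are read modulo~$N$. We fix an integer $n\ge\max_l n_l$ and put $\bn:=2n+1$. For $j\in[N]$, let
\begin{itemize}
\item $D(j)$ be the set of indices after $j$ in its block;
\item $s(j)$ be the index that follows the last index of this block;
\item $U(j):=[N]\smallsetminus(D(j)\cup\{j\})$, which is the possibly empty cyclic interval $s(j),\dots,j-1$.
\end{itemize}

Let $G$ be the Hamming graph of the ring and $V$ its vertex set. Put $E:=\{(l,e)\mid l\in[N],\ e\in[n_l]\}$, so that $p\in\R^E$ has components $p_l\in\R^{n_l}$. For $y,z\in\R$, let
\[
\qv yz\ :=\ \big((2e-1)z-y\big)_{e\in[n_l]}
\]
be the vector of increments of the polynomial $zt^2-yt$. We say that $p_l$ is \defn{in state~$t$} if its first $t$ entries are negative and all others are positive. Define
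\[
\nu(p_l):=\sum_e p_{l,e}^-,\qquad
\sigma(p_l):=\tfrac12(p_{l,2}-3p_{l,1})-2\sum_e(-1)^ep_{l,e}^-.
\]
The function $\sigma$ is a sawtooth:

\begin{lemma}\label{lem:saw}
Let $p_l=\qv yz$ with $z>0$.
\begin{enumerate}
\item If $t\in\{0,\dots,n_l\}$ and $|y-2tz|<z$, then $p_l$ is in state $t$, and
\[
\sigma(p_l)=(-1)^t(y-2tz),\qquad \nu(p_l)=zt^2-yt,\qquad |y|<\bn z.
\]
\item If $|\sigma(p_l)|<z$, then the hypothesis of \emph{(1)} holds for some $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entries of $p_l$ increase. Let $t$ be the number of negative ones. We have $\frac12(p_{l,2}-3p_{l,1})=y$ and
\[
(-1)^e(y-2ez)-(-1)^{e-1}\big(y-2(e-1)z\big)\ =\ -2(-1)^ep_{l,e}.
\]
Summing over $e\le t$ gives $\sigma(p_l)=(-1)^t(y-2tz)$. Both claims follow.
\end{proof}

Fix $\kappa>0$, small in terms of $N$ and $n$, and let $0\le\eta\le\kappa$. We deform the cube by
\[
T(p)_l\ :=\ \Big\langle\kappa\,\sigma(p_{l-1}),\ \eta\sum_{i\in D(l)}\nu(p_i)\Big\rangle.
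\]
This map has the required form, with $T_e^\pm=O(\kappa)$. For $v\in V$, let $x^v$ be the vertex of $Q$ at which the upper inequality $(l,e)$ is tight exactly when $e\le v_l$. We regard a cost $c$ as the function $v\mapsto c\cdot x^v$ on~$V$.

A cost is \defn{quadratic} if $c_l=\qv{Y_l}{Z_l}$ for all~$l$. Its solution then has the form $p_l=\qv{y_l}{z_l}$ and is characterized by
\begin{equation}\label{eq:system}
y_l=Y_l+\kappa\,\sigma(p_{l-1}),\qquad z_l=Z_l+\eta\sum_{i\in D(l)}\nu(p_i).
\end{equation}

Deleting all coordinates outside $D(j)$ gives a smaller deformed cube $Q_j$, which is a point if $D(j)=\emptyset$. Its solutions are characterized by the equations~\eqref{eq:system} for $l\in D(j)$, with $\sigma(p_j)$ replaced by~$0$. Let $H_j(c)$ be the minimum on $Q_j$ of the restriction of $c$ to these coordinates, and put
\[
\Gamma_j(c)\ :=\ Z_j+\eta H_j(c).
\]
Both $H_j$ and $\Gamma_j$ are concave functions of the quadratic cost~$c$. Lemma~\ref{lem:cube}, applied to $Q_j$, gives
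\begin{equation}\label{eq:zj}
z_j=Z_j+\eta H_j(c'),\qquad\text{where $c'$ is $c$ with $\kappa\,\sigma(p_j)$ added to $Y_{j+1}$.}
\end{equation}

\subsection{An admissibility criterion}

We want to expose lines in direction $j$, which happens when $p_j=0$. At such a cost no other component of $p$ should have a zero entry. The sawtooth will ensure this on $U(j)$, and the concavity of $H_j$ will ensure it on $D(j)$.

\begin{definition}
A quadratic cost $c$ is \defn{steep before $j$} if
\begin{equation}\label{eq:steep}
|Y_{l+1}|+\bn\,(Z_{l+1}+1)\ <\ \kappa\,(Z_l-1)
\end{equation}
for all $l\in U(j)$. It has \defn{type $j$} if, in addition, $\Gamma_j(c)=0$ and $c$ has a unique minimizer on~$Q_j$.
\end{definition}

The costs that are steep before $j$ form a convex set. The coordinate $Y_{s(j)}$ enters neither this definition nor any of the functions~$\Gamma_l$.

In Proposition~\ref{prop:criterion} and Lemma~\ref{lem:steering}, the costs may depend on $\eta$, but they lie in a bounded set that does not, and \emph{$\eta>0$ is assumed small in terms of this set}. Their solutions are then bounded as well. So we may assume that $|z_l-Z_l|\le1$, and that $\Gamma_l(c)>0$ whenever $Z_l\ge\frac12$.

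\begin{proposition}\label{prop:criterion}
Let $\cB$ be a finite set of quadratic costs. Suppose that for all $c\in\cB$ and $j\in[N]$, either $\Gamma_j(c)>0$ or $c$ has type~$j$. Then all costs in some neighborhood of $\conv\cB$ in $\R^E$ are admissible.
\end{proposition}

\begin{proof}
Let $c=\sum_i\lambda_ic^i$ be a convex combination of members of $\cB$ with all $\lambda_i>0$, and let $p$ be its solution. It suffices to show that all costs $c''$ close to $c$ are admissible. For these we have $\Min(c'')\subset\Min(c)$. Call an index $j$ \defn{critical} if $z_j\le0$ and the entries of $p_j$ are neither all positive nor all negative.

Suppose first that no index is critical. Then each $p_l$ consists of some negative entries, followed by at most one zero, followed by some positive entries. By Lemma~\ref{lem:cube}, the face of $Q$ minimizing $c$ has the vertices $x^v$ with $v\in I_1\times\dots\times I_N$, where each $I_l$ has one or two elements. The set $\Min(c'')$ corresponds to a face of this face. So it is again a product set, and it is connected.

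Suppose now that $j$ is critical. Then $y_j$ lies between $z_j$ and $(2n_j-1)z_j$, so that $|\sigma(p_j)|\le6n^2|z_j|$. The function $H_j$ has a Lipschitz constant depending only on $N$ and~$n$. Since $\kappa$ is small, \eqref{eq:zj} gives
\[
-|z_j|\ =\ z_j\ \ge\ \Gamma_j(c)-\tfrac12|z_j|.
\]
By concavity, $\Gamma_j(c)\ge\sum_i\lambda_i\Gamma_j(c^i)\ge0$. Hence $z_j=0$, and therefore $y_j=0$ and $p_j=0$. Moreover, all $c^i$ have type $j$, and $H_j(c)=\sum_i\lambda_iH_j(c^i)$.

By the last equality, a minimizer of $c$ on $Q_j$ minimizes every $c^i$, so it is unique. Since $\sigma(p_j)=0$, the restriction of $p$ to $D(j)$ is the solution for $c$ on~$Q_j$. By Lemma~\ref{lem:cube}, no $p_l$ with $l\in D(j)$ has a zero entry.

Next, $c$ is steep before $j$. We run through $l=j-1,\dots,s(j)$ and maintain the inequality $|y_{l+1}|\le\bn(Z_{l+1}+1)$. It holds at the start, because $y_j=0$ and $Z_j+1\ge z_j=0$. By~\eqref{eq:system} and~\eqref{eq:steep},
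\[
|\sigma(p_l)|\ =\ |y_{l+1}-Y_{l+1}|/\kappa\ <\ Z_l-1\ \le\ z_l.
\]
By Lemma~\ref{lem:saw}, $p_l$ has no zero entry, and $|y_l|<\bn z_l\le\bn(Z_l+1)$.

Thus no $p_l$ with $l\ne j$ has a zero entry. We saw that the component of a critical index vanishes, so no $l\ne j$ is critical, and each of these $p_l$ is in some state. By Lemma~\ref{lem:cube}, $\Min(c)$ is a line. Its subset $\Min(c'')$ is a clique.
\end{proof}

\subsection{Exposing lines, vertices and edges}

A single coordinate of a steep cost controls the states on all of $U(j)$.

\begin{lemma}\label{lem:steering}
Let $v\in V$, and let $c$ be a quadratic cost.
\begin{enumerate}
\item Suppose that $c$ has type $j$, and that its minimizer on $Q_j$ is the vertex given by $(v_l)_{l\in D(j)}$. Then after a change of $Y_{s(j)}$, it exposes the line through $v$ in direction~$j$.
\item Suppose that $c$ is steep before $N$ and $Z_N>0$. Then after a change of $Y_1$, it exposes~$v$.
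\end{enumerate}
In both cases the new value stays bounded as $\eta\to0$.
\end{lemma}

\begin{proof}
We construct the solution $p$ of the new cost. In case~(1), put $p_j:=0$, and on $D(j)$ take the solution for $c$ on~$Q_j$. Then $p_l$ is in state $v_l$ for $l\in D(j)$, and the equation for $z_j$ in~\eqref{eq:system} holds because $\Gamma_j(c)=0$. In case~(2), put $j:=N$ and $p_N:=\qv{2v_NZ_N}{Z_N}$; here $D(j)=\emptyset$ and $s(j)=1$. In both cases $|y_j|\le\bn(Z_j+1)$.

For $l=j-1,\dots,s(j)$ in turn, define $z_l$ by~\eqref{eq:system}. This involves only components that are already defined. They are bounded independently of $\eta$, so $|z_l-Z_l|\le1$. Put
\begin{equation}\label{eq:backward}
y_l\ :=\ 2v_lz_l+(-1)^{v_l}(y_{l+1}-Y_{l+1})/\kappa.
\end{equation}
From $|y_{l+1}|\le\bn(Z_{l+1}+1)$ and~\eqref{eq:steep} we get $|y_l-2v_lz_l|<z_l$. By Lemma~\ref{lem:saw}, $p_l$ is in state $v_l$, the equation for $y_{l+1}$ holds, and $|y_l|\le\bn(Z_l+1)$.

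Only the equation for $y_{s(j)}$ is left, and we use it to define $Y_{s(j)}$. Lemma~\ref{lem:cube} gives the claim.
\end{proof}

For a polynomial $\pi$, let $c^{\pi,l}$ be the cost whose $l$th component is $(\pi(e)-\pi(e-1))_{e\in[n_l]}$ and whose other components vanish. Put $c^\pi:=\sum_lc^{\pi,l}$.

\begin{lemma}\label{lem:edges}
Let $X$ be a vertex or an edge of a line $\ell$ in direction~$j$. There is a monic quartic $\pi$ such that the restriction of $c^\pi$ to $\ell$ is minimal exactly on~$X$. The same statement holds for $c^{\pi,j}$. In particular, if $c$ exposes $\ell$, then $c+\eps c^\pi$ exposes $X$ for all small $\eps>0$.
\end{lemma}

\begin{proof}
For $\kappa=\eta=0$, both costs restrict on $\ell$ to $\pi(v_j)$ plus a constant. Let $a,b$ be the $j$th coordinates of the elements of $X$, and take $\pi=(t-a)^2(t-b)^2+\theta t$. If $a=b$, put $\theta=0$. Otherwise let $\theta$ solve the linear equation which says that the two values on $X$ agree. Then $\theta\to0$ as $\kappa\to0$, so all other values on $\ell$ are larger when $\kappa$ is small.
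\end{proof}

From now on, $S$ denotes a small $4$-simplex with $0$ in its interior, in the space of polynomials of degree at most $4$ modulo constants. We write $c^S:=\{c^\pi\mid\pi\in S\}$.

\section{Low-dimensional PSN polytopes}\label{sec:constructions}

\subsection{Arbitrary products}

We first treat a convenient number of factors.

\begin{proposition}\label{prop:rings}
Let $q\ge2$ and $1\le h\le q$. If $\sub n$ has $hq^2+11q+1$ entries, all at least~$2$, then $\delta(1,\sub n)\le143q-27$.
\end{proposition}

\begin{proof}
Set aside the $11q+1$ largest entries, and let $n$ be the largest remaining one. Arrange the remaining entries in $h$ rings of length $N=q^2$, each with $q$ blocks of length~$q$. Every index has a \defn{position} in $[q]$ within its block. We choose, in this order, $\kappa$ small, $R$ large, $\Omega$ large, $\eta$ small and $S$ small, with the same choices for all rings.

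\smallskip\noindent\emph{Step 1: costs on one ring.}
For a block $\beta$, let $d_\beta(l)\in\{0,\dots,N-1\}$ be the number of forward steps from $l$ to the last index of~$\beta$. Define the following quadratic costs, in which all unspecified coordinates are zero.
\begin{itemize}
\item $w_\beta^\pm$ has $Z_l=R^{d_\beta(l)}$ for $l\notin\beta$, and $Y_l=\pm\Omega$ at the first index after~$\beta$.
\item $u_i$, for $i\in[q]$, has $Z_l=R^{q-i'}$ at every index with a position $i'<i$.
\item $b_{i,a}$, for $2\le i\le q$ and $a\in\{0,\dots,n\}$, has $(Y_l,Z_l)=(2a,1)$ at every index with position $i$, and $Z_l=\eta a^2$ at every index with a smaller position.
\item $o^\pm$ has $Z_l=R^{N-l}$ for all $l$, and $Y_1=\pm\Omega$.
\end{itemize}
Let $\cB_0$ be the set of all costs
\begin{equation}\label{eq:generator}
c\ =\ w_\beta^\pm+u_i+b_{i+1,a_{i+1}}+\dots+b_{q,a_q}.
\end{equation}
We claim that $\cB:=\cB_0\cup\{o^+,o^-\}$ satisfies the hypothesis of Proposition~\ref{prop:criterion}. For $o^\pm$, all $Z_l\ge1$, so all $\Gamma_l$ are positive.

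Consider the cost~\eqref{eq:generator}, and let $j$ be the index with position $i$ in~$\beta$. For $l\ne j$ we have $Z_l\ge1$, so $\Gamma_l(c)>0$. For $l\in U(j)$ we have $d_\beta(l)\ge1$, $Z_l=(1+O(1/R))R^{d_\beta(l)}$ and $|Y_{l+1}|\le2n$. Also $0\le Z_j\le qn^2$. Hence $c$ is steep before $j$ for large~$R$.

The costs $w_\beta^\pm$ and $u_i$ vanish on $D(j)\cup\{j\}$, and $Z_j=\eta\sum_{i'>i}a_{i'}^2$. Therefore
\[
\Gamma_j(c)\ =\ \eta\,\min_{x\in Q_j}\ \sum_{i'>i}\big(b_{i',a_{i'}}\cdot x+a_{i'}^2\big).
\]
Consider one summand $b_{i',a}\cdot x+a^2$, and let $l\in D(j)$ have position~$i'$.
\begin{itemize}
\item If $a\le n_l$, then $\sigma(\qv{2a}1)=0$ and $\nu(\qv{2a}1)=-a^2$. So the solution for $b_{i',a}$ on $Q_j$ has $p_l=\qv{2a}1$ and all other components zero. By Lemma~\ref{lem:cube}, the summand is nonnegative on $Q_j$, and it vanishes exactly on the face given by state $a$ at the index~$l$.
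\item If $a>n_l$, then for $\kappa=\eta=0$ the summand has minimum $(a-n_l)^2\ge1$. So it is positive on $Q_j$ for small~$\kappa$.
\end{itemize}
If the second case occurs, then $\Gamma_j(c)>0$. Otherwise $c$ has type $j$, and its minimizer on $Q_j$ is given by $(a_{i+1},\dots,a_q)$. This proves the claim. Since $S$ is small and contains $0$, all members of
\begin{equation}\label{eq:ringcone}
\cone(\cB_0+c^S)+\cone(o^+,o^-)
\end{equation}
are admissible.

Apply Lemma~\ref{lem:steering} to the above costs with $\Omega$ replaced by~$0$; note that $o^\pm$ is steep before~$N$. Choose $\Omega$ larger than the resulting bounds on the changed coordinates. Then every line is exposed by a member of $\conv\cB_0$, and every vertex by a member of $\conv(o^+,o^-)$. By Lemma~\ref{lem:edges}, every edge is exposed by a member of $\cone(\cB_0+c^S)$.

\smallskip\noindent\emph{Step 2: a description with few parameters.}
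Let $\pi_1,\dots,\pi_5$ be the vertices of~$S$. The cone $\cone(\cB_0+c^S)$ consists of the costs
\begin{equation}\label{eq:param}
\sum_{\beta,\pm}\omega_\beta^\pm w_\beta^\pm+\sum_i\theta_iu_i+\sum_{i,a}\mu_{i,a}b_{i,a}+\sum_{i=1}^5\zeta_ic^{\pi_i}
\end{equation}
whose coefficients are nonnegative and satisfy the $q+1$ equations
\begin{equation}\label{eq:equations}
\sum_{\beta,\pm}\omega_\beta^\pm=\sum_i\theta_i,\qquad
\sum_i\zeta_i=\sum_i\theta_i,\qquad
\sum_a\mu_{i,a}=\sum_{i'<i}\theta_{i'}\quad(2\le i\le q).
\end{equation}
Indeed, the generators have this form. Conversely, scale a nonzero solution so that $\sum_i\theta_i=1$. Draw $(\beta,\pm)$, the position $i$, the numbers $a_{i'}$ and a vertex of $S$ independently, with probabilities proportional to the corresponding coefficients. The expectation of the resulting generator is~\eqref{eq:param}.

The cost $b_{i,a}$ is a linear function of $(1,a,a^2)$. So \eqref{eq:param} and~\eqref{eq:equations} involve the $\mu_{i,a}$ only through the vectors $\sum_a\mu_{i,a}(1,a,a^2)$. Since $n+1\ge3$, we can split $\{0,\dots,n\}$ into at most five nonempty sets of size at most $\lfloor(n+1)/3\rfloor$. For each set, the vectors $(1,a,a^2)$ generate a pointed cone of dimension at most $3$ with at most $(n+1)/3$ facets. For each $i\ge2$, we replace the parameters $\mu_{i,a}$ by one vector from each of these cones.

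\smallskip\noindent\emph{Step 3: all rings together.}
Give every ring the cost~\eqref{eq:param}, \emph{with the same parameters for all rings}. On the $\gamma$th ring, add $\lambda_\gamma^+o^++\lambda_\gamma^-o^-$, where $\lambda_\gamma^\pm\ge0$ are new parameters. Take the sum of these $h$ functions on the product $G'$ of the graphs of the rings.

The sum exposes the product of the sets exposed on the rings. Each summand lies in the cone~\eqref{eq:ringcone}, so the sum is admissible. To expose a vertex of $G'$, use only the~$\lambda_\gamma^\pm$. To expose an edge in the $\gamma$th ring, put $\lambda_\gamma^\pm=0$ and choose the common parameters as in Step~1. On each other ring, add a large multiple of a member of $\conv(o^+,o^-)$ exposing the required vertex. Hence these sums form a cone that realizes~$G'$.

The parameters range over a product of at most $5q+5$ rays and at most $5(q-1)$ cones from Step~2. The equations~\eqref{eq:equations} are independent and have a solution in the interior of this product. Proposition~\ref{prop:closing} thus needs at most $11q+1$ complete graphs with at least $n+1$ vertices each, and we set these aside. It gives dimension at most
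\[
11(5q+5)+17\cdot5(q-1)+3(q+1)\ =\ 143q-27.
\]
If there are fewer rays or cones, some factors are unused. For each of them, take the product with a simplex or cyclic polytope of dimension at most~$4$. This costs less than was budgeted for the missing ray or cone.
\end{proof}

\begin{theorem}\label{theo:main}
For every $\sub n=(n_1,\dots,n_r)$, we have $\delta(1,\sub n)\le250\,r^{1/3}$.
\end{theorem}

\begin{proof}
We use induction on $r$. Put $q:=\lceil r^{1/3}\rceil$. If $q\le15$, then $r+3\le250\,r^{1/3}$ and Theorem~\ref{theo:MPP}(1) applies.

Let $q\ge16$. Taking products of polytopes shows that $\delta(1,\cdot)$ is subadditive under concatenation of tuples. The entries equal to $1$ cost at most $4$ dimensions~\cite{JZ}. If there are at least $q^2+11q+1$ other entries, apply Proposition~\ref{prop:rings} to them with $h$ as large as possible; note that $h\le q$. If there are fewer, apply Theorem~\ref{theo:MPP}(1) to $11q+1$ of them, or to all if there are not that many. In both cases
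\[
\delta(1,\sub n)\ \le\ 143q+\delta(1,\sub n'),
\]
where $\sub n'$ has fewer than $q^2<r$ entries. (The last term is zero if $\sub n'$ is empty.) If $q\le100$, then $\delta(1,\sub n')\le q^2+2\le107q-250$ by Theorem~\ref{theo:MPP}(1). If $q>100$, then $\delta(1,\sub n')\le250q^{2/3}\le54q\le107q-250$ by induction. Hence $\delta(1,\sub n)\le250(q-1)\le250\,r^{1/3}$.
\end{proof}

\subsection{Products with one dominant simplex}

A very large factor allows a cone with many facets in Lemma~\ref{lem:inequalities}. Only the dimension of the cone has to be controlled.

\begin{theorem}\label{theo:large}
If all $n_i\ge2$ and $n_r\ge\prod_{i<r}(n_i+1)^9$, then $\delta(1,\sub n)\le38$.
\end{theorem}

\begin{proof}
By Theorem~\ref{theo:MPP}(1), we may assume $N:=r-1\ge2$. Consider the ring $(n_1,\dots,n_N)$ with a single block. For $j\in[N]$, $|u|\le\bn$ and $|\tau|\le\frac12$, consider the quadratic costs with
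\[
Z_l=(l-j)^2R^{N-l}+\tau\quad(1\le l\le N),\qquad Y_l=uR^{N-l}\quad(2\le l\le N),
\]
and $Y_1$ arbitrary. All of them, for all $j$, lie in one linear space of dimension at most~$6$. Fix $R$ so large that \eqref{eq:steep} holds for every $l<N$ with $l\ne j$. In particular, these costs are steep before~$j$.

Let $\ell$ be the line through $v$ in direction~$j$. We first choose $u$ so that, for $\eta=\tau=0$, the unique minimizer on $Q_j$ is given by $(v_l)_{l>j}$. For $j=N$ there is nothing to do. For $j<N$, put $z_l:=Z_l$ and $y_N:=2v_NZ_N$, and define $y_{N-1},\dots,y_{j+1}$ by~\eqref{eq:backward}. As in the proof of Lemma~\ref{lem:steering}, each $p_l$ with $l>j$ is in state $v_l$, and the equations for $y_{j+2},\dots,y_N$ hold. Moreover, $y_{j+1}$ depends continuously on $u$, and $|y_{j+1}|<\bn Z_{j+1}=\bn R^{N-j-1}$. By the intermediate value theorem, the remaining equation $y_{j+1}=uR^{N-j-1}$ holds for some $u\in[-\bn,\bn]$.

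Now let $\eta>0$ be small, and start with $Y_1=0$. The function $\Gamma_j=\tau+\eta H_j$ vanishes for some $\tau=O(\eta)$. By continuity, the minimizer on $Q_j$ is still unique and given by $(v_l)_{l>j}$. So the cost has type~$j$, and $\Gamma_l>0$ for $l\ne j$ because $Z_l\ge\frac12$. By Lemma~\ref{lem:steering}, a change of $Y_1$ gives a cost $c_\ell$ that has the same properties and exposes~$\ell$.

Let $\cB$ be the set of all $c_\ell$. By Proposition~\ref{prop:criterion} and Lemma~\ref{lem:edges}, the cone $A:=\cone(\cB+c^S)$ realizes the graph of the ring when $S$ is small. Its dimension is at most~$10$. It is pointed for small $S$, since $\sum_lZ_l>0$ on~$\cB$. It has at most $5N|V|/3\le|V|^2$ generators. By the Upper Bound Theorem~\cite{McM}, a polytope of dimension at most $9$ with at most $m\ge2$ vertices has at most $m^4$ facets. So $A$ has at most $|V|^8$ facets. Since $n_r\ge|V|^9\ge3|V|^8$, Proposition~\ref{prop:closing} applies with $a=1$ and $b=0$, and gives dimension at most $3\cdot10+8$.
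\end{proof}

\subsection{A family in dimension four}

For a ring of length two, the whole construction fits into four dimensions.

\begin{theorem}\label{theo:four}
If $\sub n=(n_1,n_2,1,1,1,1)$ with $n_1,n_2\ge2$, then $\delta(1,\sub n)=4<\delta_{pr}(1,\sub n)$.
\end{theorem}

\begin{proof}
Theorem~\ref{theo:MPP}(2) gives $\delta_{pr}(1,\sub n)\ge5$. The graph $G_{\sub n}$ has minimum degree at least $8$, so it is not planar and $\delta(1,\sub n)\ge4$.

Consider the ring $(n_1,n_2)$ with two blocks of length one, and let $G$ be its graph. Here $z_l=Z_l=\Gamma_l$. For large $R$, the costs $(\qv{\pm\bn R}{R},0)$ and $(0,\qv{\pm\bn R}{R})$ satisfy the hypothesis of Proposition~\ref{prop:criterion}. They generate the cone $A_0$ in the family of simplicial cones of quadratic costs
\[
A_\eps\ :=\ \big\{\,|Y_1|\le\bn(Z_1+\eps Z_2),\ \ |Y_2|\le\bn(Z_2+\eps Z_1)\,\big\}.
\]
Define a linear map on quadratic costs by
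\[
J_\theta(c):=c+c^{\pi_1,1}+c^{\pi_2,2},\qquad \pi_1:=\theta^2Z_2t^4+\theta Y_1t^3,\qquad \pi_2:=\theta^2Z_1t^4+\theta Y_2t^3.
\]
We choose first $\eps>0$ and then $\theta>0$ small. By Proposition~\ref{prop:criterion}, all members of $J_\theta(A_\eps)$ are admissible.

\smallskip\noindent\emph{Every vertex $v$ of $G$ is exposed by some $J_\theta(c)$ with $c$ in the relative interior of any given facet of~$A_\eps$.}
By symmetry, consider the facet $Y_1=\pm\bn(Z_1+\eps Z_2)$. Take
\[
Z_1=\eps,\qquad Z_2=1,\qquad Y_1=\pm2\bn\eps,\qquad Y_2=2v_2+(-1)^{v_2}(2v_1\eps-Y_1)/\kappa.
\]
For small $\eps$, this cost lies in the relative interior of the facet. By Lemma~\ref{lem:saw}, its solution is $(\qv{2v_1\eps}{\eps},\qv{Y_2}1)$. So it exposes $v$, and so does its image under $J_\theta$ for small~$\theta$. Nearby interior points of $A_\eps$ work as well.

\smallskip\noindent\emph{Every edge $X$ of $G$ is exposed by some $J_\theta(c)$ with $c$ in the interior of~$A_\eps$.}
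By symmetry, let $X$ lie on the line $\ell=\{v_2=a\}$. Let $\pi=t^4+\gamma_3t^3+\gamma_2t^2+\gamma_1t+\gamma_0$ be given by Lemma~\ref{lem:edges} for $c^{\pi,1}$. Take $Y_1=\theta\gamma_3$, $Z_1=\theta^2\gamma_2$, $Z_2=1$ and $|Y_2-2a|\le\frac12$. Then $c':=J_\theta(c)-\theta^2c^{\pi,1}$ has the components
\[
c'_1=\qv{\theta\gamma_3+\theta^2\gamma_1}{0},\qquad c'_2=\qv{Y_2}{1}+O(\theta).
\]
Thus $c'_2$ is in state $a$, and $\sigma(c'_2)=(-1)^a(Y_2-2a)+O(\theta)$. By the intermediate value theorem, some $Y_2=2a+O(\theta)$ satisfies $\theta\gamma_3+\theta^2\gamma_1+\kappa\,\sigma(c'_2)=0$. The solution for $c'$ is then $(0,c'_2)$, so $c'$ is constant on~$\ell$. Hence the restriction of $J_\theta(c)$ to $\ell$ is minimal exactly on~$X$. As $\theta\to0$, both $c$ and $J_\theta(c)$ tend to $(0,\qv{2a}1)$, which is interior to $A_\eps$ and exposes~$\ell$. So $J_\theta(c)$ exposes $X$ for small~$\theta$.

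\smallskip
Let $f_1,\dots,f_4\in\R^V$ be the images under $J_\theta$ of the generators of~$A_\eps$. Apply Lemma~\ref{lem:product} four times, with $W=\{0,1\}$, $F=\R^W$ and $\phi(g)=(g(0)+g(1))f_i$, to the functions $g_i=(0,\lambda_i)$. This gives a function on $V\times W^4$ that depends linearly on $\lambda\in\R^4$ and exposes
\[
\Min\Big(\sum_{i=1}^4|\lambda_i|f_i\Big)\times\prod_{i=1}^4\Min(g_i).
\]
All these sets are connected. Parameters without a zero coordinate yield all vertices, and all edges in the directions of~$G$. Parameters with exactly one zero coordinate yield the remaining edges. By Lemma~\ref{lem:basic}(1), $\delta(1,\sub n)\le4$.
\end{proof}

\end{document}
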